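# A short proof that 2-outerplanar graphs have universal point sets of size O(n log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini, Bruckdorfer, Kaufmann and Mchedlidze proved that the $n$-vertex 2-outerplanar graphs have a universal point set of size $O(n\log n)$. We give a short self-contained proof, with the explicit bound $4n(\log_2 n+4)$. If the outer face is a triangle, all other vertices go on a parabola. The general case reduces to this one by contracting the outer edges one at a time. Iterating the argument gives $O(n\log^{k-1}n)$ points for $k$-outerplanar graphs, for every fixed $k$.

## 1. Introduction

A point set is *universal* for a class of graphs if every graph in the class has a crossing-free straight-line drawing with its vertices at distinct points of the set. In a plane graph, *level* $i\ge1$ consists of the vertices that lie on the outer face once the lower levels have been deleted. A graph is *$k$-outerplanar* if it has a plane embedding with at most $k$ levels. All graphs are simple, and logarithms are to base 2.

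**Previous results.** Any $n$ points in general position are universal for $n$-vertex outerplanar graphs [8]. For bipartite planar graphs and for subcubic planar graphs, $2n-2$ points suffice [5]. For all planar graphs, Gordon [7] recently improved the bound $n^2/4-\Theta(n)$ of Bannister, Cheng, Devanny and Eppstein [3] to $n\exp(O(\sqrt{\log n}))$.

For 2-outerplanar graphs the best known bound is $O(n\log n)$, due to Angelini, Bruckdorfer, Kaufmann and Mchedlidze [1] (journal version [2]). It does not follow from the bounds above, and to my knowledge theirs is the only proof. It passes through three successively larger classes of graphs. Along the way it labels several types of inner vertices, removes and reinserts the parts that obstruct triangulation, adds points for those parts, replaces blocks by stars, and repairs the drawing to restore the blocks.

**What is new.** The main contribution is a simpler proof of their theorem.

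**Theorem 1.** *For every $n\ge3$ there is a set of at most $4n(\log n+4)$ points on which every $n$-vertex plane graph with at most two levels has a crossing-free straight-line drawing with the given embedding.*

After three standard facts (Section 2), the proof has two steps.

1. If the outer face is a triangle, the other vertices fit on a linear number of integer points of a parabola (Section 3).
2. Contracting outer edges cuts a general graph into pieces of this kind. The powers of one diagonal matrix put their drawings together (Section 4).

The proof never examines the blocks or the tree structure of the second level. The only geometric task is to check the orientation of each face.

Angelini et al. [1] asked about an extension to 3-outerplanar graphs. Our two steps can be iterated, which gives the following theorem. It is proved in Section 5 and is not needed for Theorem 1. For $k\ge3$, the best earlier bound I know is Gordon's.

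**Theorem 2.** *For every fixed $k\ge2$, the $n$-vertex $k$-outerplanar graphs have a universal point set of size $O(n\log^{k-1}n)$.*

**Borrowed ideas.** As in [1, 2], the outer vertices lie on a convex curve and come with clusters of points of varying sizes. The sizes come from Lemma 3, a variant of the majorization lemma of [3]; its proof uses dyadic rounding, as in [7]. Exponentially stretched point sets are used in [3, 6]. Edge contraction is a classical way to prove Fáry's theorem. Lemmas 1 and 2 are standard (compare [4] and [9]). Their proofs are included.

## 2. Three standard facts

A *disk* is a plane graph whose outer face is bounded by a cycle and whose bounded faces are triangles. By a *face* of a disk we mean a bounded face. Faces and outer cycles are always listed counterclockwise. A vertex not on the outer cycle is *inner*. The *depth* of a disk is the largest distance from a vertex to the outer cycle.

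**Lemma 1.** *A plane graph with $n\ge3$ vertices and at most $k$ levels is a spanning subgraph of a disk of depth at most $k-1$.*

*Proof.* Put a new vertex $r$, of level 0, in the outer face. Every vertex $v\ne r$ shares a face with a vertex of lower level. Otherwise all faces at $v$ would be bounded and would survive the deletion of the lower levels, so $v$ would not reach the outer face.

In each face choose a vertex of least level, and join it to all other vertices of that face to which it is not yet adjacent. Now every $v\neq r$ has a neighbour of lower level, so it is within distance $k$ of $r$. Add edges to obtain a triangulation of the sphere, regard $r$ as the point at infinity, and delete it. The neighbours of $r$ form the outer cycle of the required disk. ∎

An ordered triple of points is *positive* if it is a nondegenerate counterclockwise triangle. A map from the vertices of a disk to the plane, not assumed injective, is *positive* if it sends every face to a positive triple.

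**Lemma 2.** *A positive map $f$ that sends the outer cycle bijectively to a counterclockwise convex polygon is a crossing-free straight-line drawing with the given embedding.*

*Proof.* Extend $f$ continuously, mapping each edge homeomorphically to a segment and each face homeomorphically to a triangle. Call a point *generic* if it is on none of these segments. When we add the oriented boundaries of the triangles, the inner edges cancel. So the number of preimages of a generic point is the winding number of the polygon around it, which is at most 1.

Suppose $f(p)=f(p')$ with $p\ne p'$. Since $f$ is injective on the outer cycle, we may assume that $p$ is not on it. Take disjoint neighbourhoods of $p$ and $p'$. The image of the first contains a neighbourhood of $f(p)$, because the triangles at $p$ are all positive and so go at least once around $f(p)$. The image of the second contains a small sector with apex $f(p)$. Thus some generic point has two preimages, a contradiction. Hence $f$ is an orientation-preserving embedding. ∎

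For an integer $j\neq0$, let $\xi(j)$ be the largest power of two dividing $j$.

**Lemma 3.** *If positive integers $s_0,\dots,s_m$ have sum at most $n$, there are integers $0<j_0<\dots<j_m<2n$ with $\xi(j_i)\ge s_i$. Moreover, $\sum_{0<j<2n}\xi(j)\le n(\log n+4)$.*

*Proof.* Set $j_{-1}=0$, and let $j_i$ be the least multiple of $2^{\lceil\log s_i\rceil}$ exceeding $j_{i-1}$. Then $j_i-j_{i-1}<2s_i$, so $j_m<2n$.

A power of two $p<2n$ has at most $n/p+1/2$ positive odd multiples below $2n$, so it contributes at most $n+p/2$ to the sum. There are fewer than $\log n+2$ such powers, and they add up to less than $4n$. ∎

## 3. When the outer face is a triangle

**Lemma 4.** *For every positive triangle $ABC$ and every integer $s\ge1$, there is a set $Q_s$ of $4s-1$ points in the interior of $ABC$ with the following property. Every disk of depth at most 1, with outer cycle $abc$ and fewer than $s$ inner vertices, has a positive map sending $a,b,c$ to $A,B,C$ and the inner vertices into $Q_s$.*

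*Proof.* **The points.** By affine invariance we may choose the triangle. Let
$$q(i)=(i,i^2),\qquad Q_s=\{q(i): i\in\mathbb Z,\ -s<i<3s\},$$
$$A=M(-1,0),\qquad B=M(0,-2s),\qquad C=M(1,2s).$$
This triangle is positive and has its centroid at the origin, so its interior contains $Q_s$ when $M$ is large.

For a vector $\delta$, twice the signed area of the triangle $(M\delta,q(j),q(i))$ is
$$M\bigl(\det(\delta,q(j))-\det(\delta,q(i))\bigr)+\det(q(j),q(i)).$$
For our three vectors $\delta$, the value of $\det(\delta,q(i))$ is $-i^2$, $2si$ and $(i-s)^2-s^2$, respectively. So for large $M$,
$$
\begin{aligned}
&(A,q(j),q(i))\text{ is positive if } |i|>|j|,\\
&(B,q(j),q(i))\text{ is positive if } i<j,\\
&(C,q(j),q(i))\text{ is positive if } |i-s|<|j-s|.
\end{aligned}\tag{1}
$$

**Three words.** Call $a,b,c$ the *corners*, and call an edge from a corner to an inner vertex a *spoke*. Walk counterclockwise along a simple closed curve $\Gamma$ just inside the outer cycle, crossing each spoke once and no other edge. Write down the inner end of each spoke crossed.

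This gives a word $W_aW_bW_c$, where $W_z$ lists the inner neighbours of the corner $z$ in clockwise order around $z$. The faces whose only corner is $z$ are the triples $(z,v,u)$ in which $v$ directly follows $u$ in $W_z$.

Select one spoke at each inner vertex: the spoke to $b$ if there is one, otherwise the spoke to $a$ if there is one, and otherwise the spoke to $c$. Let $V_z$ be the set of vertices whose selected spoke goes to $z$. Order the inner vertices by the order $\prec$ in which the walk crosses their selected spokes. Thus $V_a\prec V_b\prec V_c$, and each $V_z$ is ordered as in $W_z$.

Planarity gives two facts.

* **(P1)** *The word $W_aW_bW_c$ has no subsequence $u\,v\,u\,v$ with $u\ne v$.* Otherwise two spokes at $u$ and two at $v$ would form disjoint arcs inside $\Gamma$ whose ends alternate on $\Gamma$.
* **(P2)** *The order $\prec$ lists each cycle of inner vertices counterclockwise.* Indeed, the selected spokes of its vertices are disjoint arcs across the annulus between the cycle and $\Gamma$. So they meet both boundaries in the same cyclic order.

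**The numbering.** We give the inner vertices nonzero real values $y(v)$, with distinct absolute values, in three rounds.

1. Give $V_b$ positive values that increase along $W_b$.
2. By (P1), the values already present in $W_a$ decrease along $W_a$. They are positive, so we can give $V_a$ negative values such that $|y|$ decreases along all of $W_a$. Now $y$ increases with $\prec$ on $V_a\cup V_b$.
3. If two vertices $u\prec v$ of $V_a\cup V_b$ both occur in $W_c$, then $v$ comes first there, by (P1). So the values already present in $W_c$ decrease along $W_c$. Give $V_c$ values such that $y$ decreases along all of $W_c$.

Now keep the signs and replace the absolute values by their ranks $1,2,\dots$. This preserves all the comparisons above, and makes $y$ an integer with $|y|<s$. Put
$$x(v)=\begin{cases}y(v),&v\in V_a\cup V_b,\\ 2s-y(v),&v\in V_c,\end{cases}$$
and place $v$ at $q(x(v))\in Q_s$.

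**The faces.** A face with two or three corners is positive because $Q_s$ lies inside $ABC$.

A face with one corner is positive by (1), because $|x|$ decreases along $W_a$, $x$ increases along $W_b$, and $|x-s|=s-y$ increases along $W_c$.

Finally, $x$ increases with $\prec$: it is increasing and less than $s$ on $V_a\cup V_b$, and increasing and greater than $s$ on $V_c$. Three points of the parabola taken from left to right form a positive triple. So a face with no corner is positive by (P2). ∎

## 4. The general case

### Cutting a disk into pieces

Let $G$ be a disk with outer cycle $w_0w_1\cdots w_m$. We define disks $G_1=G,G_2,\dots,G_{m-1}$, where $G_i$ has outer cycle $w_0w_iw_{i+1}\cdots w_m$.

The edge $w_0w_i$ is on the outer cycle of $G_i$, so the 3-cycles through it are nested. Let $w_0w_ic_i$ be the outermost one, and call the disk $T_i$ that it bounds the $i$th *piece*. If $i=m-1$, then $T_i=G_i$ and we stop.

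Otherwise, form $G_{i+1}$ by deleting the inner vertices of $T_i$, contracting $w_0w_i$ into $w_0$, and merging the two resulting edges to $c_i$. No other parallel edges arise, since $c_i$ was the only remaining common neighbour of $w_0$ and $w_i$. So $G_{i+1}$ is a disk. Its faces are the faces of $G_i$ outside $T_i$, with $w_i$ renamed $w_0$.

Consider a shortest path from a vertex to the outer cycle of $G_i$. If it starts at an inner vertex of $T_i$, it meets a corner of $T_i$. If not, it avoids the inner vertices of $T_i$, because the corners are pairwise adjacent. Hence neither $T_i$ nor $G_{i+1}$ has greater depth than $G_i$.

Let $X_0=\{w_0\}$ and $X_m=\{w_m\}$. For $0<i<m$, let $X_i$ consist of $w_i$ and the inner vertices of $T_i$. The construction gives:

* **(C1)** Every piece has depth at most that of $G$.
* **(C2)** The sets $X_0,\dots,X_m$ partition the vertices of $G$, and $c_i\in X_h$ for some $h>i$.
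* **(C3)** Every face of $G$ is a face of some $T_i$, where the corner $w_0$, if present, stands for a vertex $w_h$ with $h<i$.

### Putting the pieces together

We use homogeneous coordinates. A nonzero vector $(\alpha,\beta,\gamma)$ with nonnegative entries stands for the point where its ray meets the plane $\alpha+\beta+\gamma=1$. A triple of points is positive exactly when its determinant is positive. For $t>1$, let
$$A=(1,0,0),\quad B=(1,1,1),\quad C=(0,0,1),\qquad \varphi(\alpha,\beta,\gamma)=(\alpha/t,\ \beta,\ t\gamma).$$
The map $\varphi$ has determinant 1, so it preserves positive triples. If $p$ is $B$ or an interior point of $ABC$, then all its coordinates are positive. Hence, for every integer $\ell\ge1$,
$$\varphi^{-\ell}(p)\to A\quad\text{and}\quad\varphi^{\ell}(p)\to C\qquad\text{as }t\to\infty.\tag{2}$$

**Lemma 5.** *Let $j_0<\dots<j_m$ be integers. For $0<i<m$, let $f_i$ be a positive map of $T_i$ that sends $w_0,w_i,c_i$ to $A,B,C$ and the inner vertices into the interior of $ABC$. Place each $w_i$, $0\le i\le m$, at $\varphi^{j_i}(B)$, and each inner vertex $v$ of $T_i$ at $\varphi^{j_i}(f_i(v))$. For all large $t$, this is a positive map of $G$.*

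*Proof.* Take a face of $G$, view it as a face of $T_i$ by (C3), and apply $\varphi^{-j_i}$ to its image. Its vertices in $X_i$ go to their positions under $f_i$. The vertex standing for $w_0$, if present, tends to $A$ as $t\to\infty$, by (C3) and (2). The vertex $c_i$, if present, tends to $C$, by (C2) and (2). So the triple tends to the image of the face under $f_i$. That image is positive, and positivity is an open condition. ∎

### Proof of Theorem 1

Take the sets $Q_s$ of Lemma 4 for the triangle $ABC$ above, and let
$$U=\bigcup_{0<j<2n}\varphi^j\bigl(Q_{\xi(j)}\cup\{B\}\bigr).\tag{3}$$
By Lemma 3, $|U|\le\sum_{0<j<2n}4\xi(j)\le4n(\log n+4)$.

By Lemma 1 it suffices to draw an $n$-vertex disk $G$ of depth at most 1. Cut it into pieces. Lemma 3 gives $0<j_0<\dots<j_m<2n$ with $\xi(j_i)\ge|X_i|$. The piece $T_i$ has fewer than $\xi(j_i)$ inner vertices, and depth at most 1 by (C1). So Lemma 4 gives a positive map $f_i$ sending its corners to $A,B,C$ and its inner vertices into $Q_{\xi(j_i)}$.

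None of these choices depends on $t$. By Lemma 5, for all large $t$ we obtain a positive map of $G$ into $U$. There are only finitely many combinatorially distinct disks on $n$ vertices, so one value of $t$ serves for all of them.

The outer vertex $w_i$ is placed at $\varphi^{j_i}(B)$, which is the point $(1,t^{j_i},t^{2j_i})$. Any three of these points, taken in order, have a positive Vandermonde determinant. So they form a counterclockwise convex polygon, and Lemma 2 completes the proof. ∎

## 5. More levels

**Proposition 6.** *Fix $d\ge1$. For $s$ a power of two, Lemma 4 holds for disks of depth at most $d$, with $Q_s$ replaced by a set $Q^d_s$ of $O(s\log^{d-1}(2s))$ interior points.*

Theorem 2 follows by using $Q^{k-1}_{\xi(j)}$ in (3). The set $U$ then has $O(n\log^{k-1}n)$ points by Lemma 3, and the proof of Theorem 1 applies with depth $k-1$ in place of depth 1.

*Proof of Proposition 6.* The case $d=1$ is Lemma 4. To pass from $d$ to $d+1$, we repeat the proof of Lemma 4 with the parabola replaced by a set of the form (3).

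**The points.** Let $J$ be the set of integers $j$ with $-2s<j<6s$ that are not multiples of $2s$. With $B$ and $\varphi$ as in Section 4, let
$$U'=\bigcup_{j\in J}\varphi^j\bigl(Q^d_{\xi(j)}\cup\{B\}\bigr).$$
For $j\in J$, the value $\xi(j)$ is at most $s$ and depends only on $j$ modulo $2s$. So $|U'|=O(s\log^d(2s))$ by Lemma 3.

All points of $U'$ have positive coordinates. We view them in the affine chart $(\alpha,\beta,\gamma)\mapsto(\gamma/\beta,\alpha/\beta)$, which preserves positive triples. There $\varphi^j(B)$ becomes $q(j)=(t^j,t^{-j})$. Let
$$A'=M(-1,1),\qquad B'=M(-1,-1),\qquad C'=M(t^{2s},-t^{-2s}).$$
This triangle is positive and has the origin in its interior. For its three direction vectors $\delta$, the values of $\det(\delta,q(j))$ are
$$-(t^j+t^{-j}),\qquad t^j-t^{-j},\qquad t^{j-2s}+t^{2s-j}.$$
So, given $t>1$, for large $M$ the interior of $A'B'C'$ contains $U'$, and (1) holds for $A',B',C'$ and $i,j\in J$, with $2s$ in place of $s$.

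**The graph.** Let $T$ be a disk of depth at most $d+1$, with outer cycle $abc$ and fewer than $s$ inner vertices. Let $N$ be the set of inner vertices that have a spoke. The definition of $\prec$, facts (P1) and (P2), and the three rounds defining $y$ apply unchanged to the vertices of $N$.

The bounded faces of $T-\{a,b,c\}$ are the faces of $T$ with no corner, and the vertices on its outer face are those of $N$. The cycles in the boundary of this outer face bound disks with disjoint interiors, which we call *subdisks*. Every face with no corner lies in a subdisk. Every inner vertex of $T$ outside $N$ is an inner vertex of exactly one subdisk. Each subdisk has depth at most $d$, since a path from inside it to a corner must first meet its outer cycle.

By (P2), the outer cycle of each subdisk can be listed as $w_0\prec\dots\prec w_m$. Cut the subdisk into pieces using this listing, and charge the inner vertices of its $i$th piece to $w_i$. For $v\in N$, let $\omega(v)$ be one plus the total number of vertices charged to $v$, over all subdisks. Then $\sum_{v\in N}\omega(v)$ is the number of inner vertices of $T$, so it is less than $s$.

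**The map.** Instead of replacing the absolute values $|y(v)|$ by their ranks, use Lemma 3 to replace them, in the same order, by integers with
$$0<|y(v)|<2s\qquad\text{and}\qquad\xi(y(v))\ge\omega(v).$$
Put $x=y$ on $V_a\cup V_b$ and $x=4s-y$ on $V_c$. Then $x(v)\in J$ and $\xi(x(v))=\xi(y(v))\ge\omega(v)$.

Place $a,b,c$ at $A',B',C'$ and each $v\in N$ at $q(x(v))$. Exactly as in Lemma 4, all faces with a corner are positive, and $x$ increases with $\prec$.

In each subdisk, put $j_i=x(w_i)$, so that $j_0<\dots<j_m$. Its $i$th piece has depth at most $d$ and fewer than $\xi(j_i)$ inner vertices. By induction, the piece has a positive map sending its corners to $A,B,C$ and its inner vertices into $Q^d_{\xi(j_i)}$. For large $t$, Lemma 5 gives a positive map of the subdisk into $U'$ that places each $w_i$ at the point $q(x(w_i))$ already chosen. These maps together make every face of $T$ positive.

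Choose $t$ large enough for the finitely many disks $T$, and then choose $M$. The image of $U'$ under the affine map taking $A'B'C'$ to $ABC$ is the required set $Q^{d+1}_s$. ∎

## References

1. P. Angelini, T. Bruckdorfer, M. Kaufmann, T. Mchedlidze. A universal point set for 2-outerplanar graphs. *Graph Drawing 2015*, LNCS 9411, 409–422. arXiv:1508.05784.
2. P. Angelini, T. Bruckdorfer, G. Di Battista, M. Kaufmann, T. Mchedlidze, V. Roselli, C. Squarcella. Small universal point sets for $k$-outerplanar graphs. *Discrete Comput. Geom.* 60 (2018), 430–470.
3. M. J. Bannister, Z. Cheng, W. E. Devanny, D. Eppstein. Superpatterns and universal point sets. *J. Graph Algorithms Appl.* 18 (2014), 177–209.
4. T. Biedl. On triangulating $k$-outerplanar graphs. *Discrete Appl. Math.* 181 (2015), 275–279.
5. S. Felsner, H. Schrezenmaier, F. Schröder, R. Steiner. Linear size universal point sets for classes of planar graphs. *SoCG 2023*. arXiv:2303.00109.
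6. R. Fulek, C. D. Tóth. Universal point sets for planar three-trees. *J. Discrete Algorithms* 30 (2015), 101–112.
7. T. Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916 (2026).
8. P. Gritzmann, B. Mohar, J. Pach, R. Pollack. Embedding a planar triangulation with vertices at specified points. *Amer. Math. Monthly* 98 (1991), 165–166.
9. Y. Lipman. Bijective mappings of meshes with boundary and the degree in mesh processing. *SIAM J. Imaging Sci.* 7 (2014), 1263–1283.
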